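\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Ggl}{Ggldim}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lk}{{_\varepsilon}k}
\newcommand{\rtk}{k_\varepsilon}

\title[Self-injective dimension of Hopf algebras]{Self-injective dimension and Gorenstein global dimension of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra over a field $k$. Ren and Zhu showed, for bijective antipodes, that the Gorenstein global dimension of $H$ is determined by the trivial module and is a monoidal Morita-Takeuchi invariant. We prove both statements for all Hopf algebras. We then show, without chain conditions, that this dimension is the injective dimension of the regular module whenever $H$ is locally flat. All Hopf algebras over a countable field turn out to be locally flat. Over an arbitrary field, so are those which are countable dimensional, commutative, cocommutative, pointed or cosemisimple. For these Hopf algebras we obtain the Gedrich-Gruenberg equality ${\rm silp}={\rm spli}$ and answer Zhu's question on the monoidal invariance of the self-injective dimension. Finally, the Artin-Schelter Gorenstein property is a monoidal invariant of countable dimensional Hopf algebras.
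\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}
\noindent
Gedrich and Gruenberg \cite{GG} attached two invariants to a ring $A$. The first, ${\rm l.silp}(A)$, is the supremum of the injective dimensions of the projective left modules. The second, ${\rm l.spli}(A)$, is the supremum of the projective dimensions of the injective left modules. They are related to the left self-injective dimension and the left Gorenstein global dimension by
\begin{equation}\label{eq:chain}
{\rm l.id}(A)\leq {\rm l.silp}(A)\leq \max\{{\rm l.silp}(A),{\rm l.spli}(A)\}={\rm l.Ggldim}(A);
\end{equation}
see \cite[Theorem 4.1]{E2} for the equality. Both inequalities can be strict. An infinite product of fields shows this for the first, and a recent example of Chen and Ding \cite{CD} shows it for the second.

Let $H$ be a Hopf algebra over a field $k$. Extending work of Emmanouil and Talelli \cite{ET} on groups, Ren and Zhu \cite[Theorem 0.1]{RZ} proved that the Gorenstein global dimension of $H$, on either side, is the Gorenstein projective dimension of the trivial module, provided that the antipode is bijective. By a theorem of Sciandra \cite{Sc} this proviso is automatic for noetherian Hopf algebras, but it fails in general \cite{T1}. Our first result removes it; see Theorem \ref{thm:Ggl}.

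\begin{thm}\label{thm-1}
For every Hopf algebra $H$ over a field $k$,
\begin{align*}
{\rm l.Ggldim}(H)&={\rm l.spli}(H)=\Gpd_H(\lk)=\Gpd_{H^e}(H)\\
&=\Gpd_H(\rtk)={\rm r.spli}(H)={\rm r.Ggldim}(H).
\end{align*}
The common value $\Ggl(H)$ is finite if and only if $k$ embeds in a left or right $H$-module $\Lambda$ of finite projective dimension, and then it equals $\pd_H(\Lambda)$.
\end{thm}

Our main concern is whether the smallest invariant in \eqref{eq:chain} can be added to this list. For bijective antipodes, Ren and Zhu obtained ${\rm l.id}(H)=\Ggl(H)$ when $H$ is noetherian. They obtained the weaker equality ${\rm l.silp}(H)={\rm l.spli}(H)$ when $H$ is $\aleph_0$-noetherian, is pointed, or has a countable dimensional coradical; see \cite[Propositions 2.12, 2.14 and Corollary 2.15]{RZ}. The weaker equality has also been established for group rings over suitable coefficient rings \cite{E1,DE,ZD}, and for rings isomorphic to their opposites under a countable coherence condition \cite{DZ}. Ballas \cite{Ba} proved that ${\rm l.id}(A)={\rm l.silp}(A)$ for countable rings $A$.

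We call $H$ \emph{locally flat} if each countable subset of $H$ lies in a countable dimensional Hopf subalgebra over which all relative Hopf modules are flat; the precise definition is in Section 3. The following combines Theorems \ref{thm:lf} and \ref{thm:id}.

\begin{thm}\label{thm-2}
(i) If $H$ is a locally flat Hopf algebra, then
\[{\rm l.id}(H)={\rm l.silp}(H)=\Ggl(H)={\rm r.silp}(H)={\rm r.id}(H).\]

(ii) A Hopf algebra $H$ over $k$ is locally flat in each of the following cases:
\begin{enumerate}
\item $k$ is countable, or more generally $H$ is defined over a countable subfield.
\item $H$ is countable dimensional, for instance affine.
\item $H$ is commutative, cocommutative, pointed or cosemisimple.
\item The antipode is bijective and the coradical is countable dimensional.
\end{enumerate}
\end{thm}

Thus the equalities hold for every Hopf algebra over $\mathbb{Q}$, $\overline{\mathbb{Q}}$ or $\overline{\mathbb{F}}_p$, and for every group algebra over any field. We have not found the equality ${\rm l.id}(H)=\Ggl(H)$ in the literature even for general group algebras.

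There are two obstacles in uncountable dimension. First, a Hopf algebra need not be faithfully flat over its Hopf subalgebras \cite{S2}, so bounds on injective dimension need not restrict. Bichon \cite{Bi1} proved faithful flatness over subalgebras which are bimodule direct summands. We show that purity is enough, and over a countable field there are many countable pure Hopf subalgebras. Second, a bound on the injective dimension of $H$ gives no direct control of large free modules. We recover these from complements of Hopf subalgebras inside $H$, and then apply a stationary set argument and Shelah's singular compactness theorem.

\vspace{0.1in}

Hopf algebras $H$ and $L$ with equivalent $k$-linear monoidal categories of comodules are called monoidally Morita-Takeuchi equivalent. For bijective antipodes, $\Ggl(H)=\Ggl(L)$ by \cite[Theorem 0.2]{RZ}. Bichon \cite{Bi2} removed the assumption on the antipodes when both global dimensions are finite. Zhu \cite{Zh} asked whether the self-injective dimensions agree. This, together with the invariance of the Artin-Schelter (AS) Gorenstein property, is proved in \cite[Proposition 0.3]{RZ} when both $H$ and $L$ are noetherian. In Section 5 we prove the following.

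\begin{thm}\label{thm-3}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Hopf algebras over $k$.
\begin{enumerate}
\item $\Ggl(H)=\Ggl(L)$.
\item If $H$ and $L$ are locally flat, their left and right self-injective dimensions all agree. This applies whenever $k$ is countable or $H$ is countable dimensional.
\item If $H$ is countable dimensional and AS Gorenstein of dimension $d$ on one side, then $H$ and $L$ are AS Gorenstein of dimension $d$ on both sides.
\end{enumerate}
\end{thm}

\noindent We do not know whether Theorem \ref{thm-2}(i) holds without local flatness. A counterexample would have to be of uncountable dimension over an uncountable field.

\section{Preliminaries}
\noindent
This section fixes notation and lists the results that we quote. Algebras are over $k$, and $\otimes=\otimes_k$. Modules are left modules unless another side is named. ``Countable'' includes ``finite''. We write $\pd$, $\id$ and $\fd$ for projective, injective and flat dimension, and ${\rm l.id}(A)$, ${\rm r.id}(A)$ for the injective dimensions of ${_A}A$ and $A_A$. Bimodules over $A$ are identified with modules over $A^e=A\otimes A^{op}$.
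\vspace{0.1in}

\noindent
{\sc I.\ Modules over Hopf algebras.}
Let $H$ be a Hopf algebra with counit $\varepsilon$ and antipode $S$; see \cite{M}. We do not assume that $S$ is bijective. We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign. The trivial left and right modules are $\lk$ and $\rtk$, and tensor products of modules carry the diagonal action. Since $H^{op,cop}$ is a Hopf algebra with antipode $S$, each statement below has a \emph{mirror version} with left and right exchanged. By the fundamental theorem of Hopf modules \cite[1.9.4]{M}, every right Hopf module $N$ is isomorphic to $N^{coH}\otimes H$, and so is free over $H$.

\begin{lem}\label{lem:tensor}
Let $M$, $N$, $V$ be left $H$-modules and $W$ a right $H$-module.
\begin{enumerate}
\item $\pd_H(M\otimes V)\leq \pd_H(M)$.
\item $\Hom_H(M\otimes V,N)\cong\Hom_H(M,\Hom_k(V,N))$, where $H$ acts on $\Hom_k(V,N)$ by $(hf)(v)=h_1f(S(h_2)v)$.
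\item If $H$ acts on $\Hom_k(W,N)$ by $(hf)(w)=h_1f(wh_2)$, then the injective dimension of this module is at most the projective dimension of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $h\otimes v\mapsto h_1\otimes h_2v$ is an isomorphism from the free module on the vector space $V$ to the diagonal module $H\otimes V$. Its inverse is $h\otimes v\mapsto h_1\otimes S(h_2)v$. This gives (1), and (2) is the usual adjunction.

For (3), take first $W=H$. Sending $f$ to $x\mapsto x_1f(x_2)$ defines an $H$-linear map to the coinduced module $\Hom_k(H,N)$, whose action is $(h\varphi)(x)=\varphi(xh)$. Its inverse sends $\varphi$ to $x\mapsto S(x_1)\varphi(x_2)$. Hence the exact functor $\Hom_k(-,N)$ takes projective right modules to injective left modules, and (3) follows.
\end{proof}

\noindent
{\sc II.\ Galois objects.}
A right $H$-Galois object is a nonzero right $H$-comodule algebra $B$ for which
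\[\beta:B\otimes B\to B\otimes H,\qquad a\otimes b\mapsto ab_0\otimes b_1\]
is bijective. In this case $B^{coH}=k$. The translation map $\tau(h)=h^{[1]}\otimes h^{[2]}=\beta^{-1}(1\otimes h)$ is an algebra map $H\to B^{op}\otimes B$, and
\begin{align}
h^{[1]}\otimes (h^{[2]})_0\otimes (h^{[2]})_1&=\tau(h_1)\otimes h_2,\label{eq:tau1}\\
(h^{[1]})_0\otimes h^{[2]}\otimes (h^{[1]})_1&=\tau(h_2)\otimes S(h_1);\label{eq:tau2}
\end{align}
see \cite[Remark 3.4]{Sch}. Left Galois objects are defined by the mirror condition. An $L$-$H$-biGalois object is a bicomodule algebra which is Galois on both sides. Such an object exists exactly when $L$ and $H$ are monoidally Morita-Takeuchi equivalent \cite[Corollary 5.7]{S1}.
\vspace{0.1in}

\noindent
{\sc III.\ Gorenstein projective dimension.}
An acyclic complex $\mathbf{T}$ of projective $A$-modules is totally acyclic if $\Hom_A(\mathbf{T},P)$ is acyclic for all projective $P$. The cycle modules of such complexes are the Gorenstein projective modules. Resolutions by these modules define $\Gpd_A(M)$, whose supremum over all left modules is ${\rm l.Ggldim}(A)$. Besides \eqref{eq:chain}, we use the following facts.

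\begin{lem}\label{lem:G}
\begin{enumerate}
\item If $\Gpd_A(M)$ is finite, then $\Gpd_A(M)\le n$ if and only if $\Ext^i_A(M,P)=0$ for all $i>n$ and all projective $P$. If $\pd_A(M)$ is finite, then $\Gpd_A(M)=\pd_A(M)$.
\item If $\Gpd_A(M)\leq n$, then $M$ embeds in a module of projective dimension at most $n$.
\item Let $A\to R$ be an algebra map making $R$ a nonzero free $A$-module on each side. Then $\Gpd_A(M)=\Gpd_R(M\otimes_AR)$ for every right $A$-module $M$.
\item If ${\rm l.Ggldim}(A)\leq n$, then every $A$-module of finite flat dimension has projective dimension at most $n$.
\end{enumerate}
\end{lem}

Here (1) is \cite[Theorem 2.20 and Proposition 2.27]{Hol}, and (2) is \cite[Lemma 2.17]{CFH}. Part (3) is \cite[Proposition 3.7]{CR} applied to induction and restriction; see also \cite[Lemma 2.7]{RZ}. Part (4) follows from (1) and Jensen's theorem \cite[Proposition 6]{J}: if the finite projective dimensions of $A$-modules are bounded, then flat $A$-modules have finite projective dimension.
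\vspace{0.1in}

\noindent
{\sc IV.\ Flat modules and singular compactness.}
A module is flat if and only if every map to it from a finitely presented module factors through a finitely generated free module. A countably presented flat module has projective dimension at most one. Both facts are in \cite{La}.

For an $A$-module $M$, let $\Omega^n_A(M)\subseteq A^{\otimes n}\otimes M$ be the $n$-th syzygy in the bar resolution of $M$, with $\Omega^0_A(M)=M$. For $n\geq1$ the algebra acts on the first tensor factor. This construction preserves inclusions and directed unions of pairs $(A,M)$.

A chain indexed by ordinals is continuous if its terms at limit ordinals are the unions of the earlier terms. A subset of a regular uncountable cardinal is stationary if it meets every closed unbounded subset. We need Shelah's singular compactness theorem \cite{Sh} in the following form. It is \cite[Theorem 7.29]{GT} for the class of countably generated projective modules, combined with Kaplansky's theorem that every projective module is a direct sum of these.

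\begin{thm}\label{thm:Shelah}
Let $M$ be a module whose least number of generators is a singular cardinal $\kappa$. Suppose that for every regular uncountable $\lambda<\kappa$ there is a set $\mathcal{S}$ of projective submodules of $M$, each with fewer than $\lambda$ generators, such that:
\begin{enumerate}
\item $0\in\mathcal{S}$, and $\mathcal{S}$ is closed under unions of well-ordered chains of length less than $\lambda$;
\item every subset of $M$ of cardinality less than $\lambda$ lies in a member of $\mathcal{S}$.
\end{enumerate}
Then $M$ is projective.
\end{thm}

\section{Gorenstein global dimension of arbitrary Hopf algebras}
\noindent
In this section we prove Theorem \ref{thm-1}. The arguments of \cite{RZ} use the inequality $\pd_H(V\otimes M)\leq\pd_H(M)$, whose proof needs $S^{-1}$. The complex in the next proof is that of \cite[Proposition 2.4]{RZ}. We avoid the inequality by choosing $\Lambda$ to be injective.

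\begin{prop}\label{prop:one-side}
For a Hopf algebra $H$ and an integer $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $\Gpd_H(\lk)\leq n$.
\item $\lk$ embeds in an $H$-module $\Lambda$ with $\pd_H(\Lambda)\leq n$.
\item ${\rm l.spli}(H)\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:G}(2) gives (1)$\Rightarrow$(2). If (2) holds and $I$ is injective, the embedding $I=k\otimes I\to\Lambda\otimes I$ splits. So (3) follows from Lemma \ref{lem:tensor}(1).

Assume (3). Embed $\lk$ in an injective module $\Lambda$ and put $\Gamma=\Lambda/k$. The sequence
\[0\longrightarrow k\otimes\Lambda\longrightarrow\Lambda\otimes\Lambda\longrightarrow\Gamma\otimes\Lambda\longrightarrow0\]
splits, because its first term is injective. Hence $\Gamma^{\otimes(i+1)}\otimes\Lambda$ is a direct summand of $(\Gamma^{\otimes i}\otimes\Lambda)\otimes\Lambda$. By induction and Lemma \ref{lem:tensor}(1),
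\begin{equation}\label{eq:Gamma}
\pd_H(\Gamma^{\otimes i}\otimes\Lambda)\leq n\qquad(i\geq0).
\end{equation}

Let $N$ be the $n$-th syzygy in a projective resolution $\mathbf{P}$ of $\lk$. For every module $V$, the complex $\mathbf{P}\otimes V$ is a projective resolution of $V$ with $n$-th syzygy $N\otimes V$. Put $N^i=N\otimes\Gamma^{\otimes i}$. By \eqref{eq:Gamma}, each $N^i\otimes\Lambda$ is projective. Splice the sequences
\[0\longrightarrow N^i\longrightarrow N^i\otimes\Lambda\longrightarrow N^{i+1}\longrightarrow0\qquad(i\geq0)\]
with a projective resolution of $N$. The result is an acyclic complex $\mathbf{T}$ of projective modules. Its cycle modules are the $N^i$ and the syzygies of $N$, and all of them become projective after applying $-\otimes\Lambda$. So $\mathbf{T}\otimes\Lambda$ is contractible.

For a projective module $P$, the restriction map $\Hom_k(\Lambda,P)\to\Hom_k(k,P)=P$ is a split epimorphism. By Lemma \ref{lem:tensor}(2), $\Hom_H(\mathbf{T},P)$ is a direct summand of the acyclic complex $\Hom_H(\mathbf{T}\otimes\Lambda,P)$. Thus $N$ is Gorenstein projective, and (1) holds.
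\end{proof}

To pass between left and right modules we use bimodules. With Section 5 in mind, we work with an arbitrary Galois object; compare \cite[Proposition 3.1]{RZ} and \cite{Bi2}. For a right $H$-Galois object $B$, put $R=B^{op}\otimes B$. Right $R$-modules are $B$-bimodules via $x(a\otimes b)=axb$, and $R$ is an $H$-bimodule through $\tau$.

\begin{lem}\label{lem:Galois}
Let $B$ be a right $H$-Galois object. Then $R$ is free over $H$ on each side, and $\rtk\otimes_HR\cong B$ as $B$-bimodules. Consequently,
\[\Gpd_{B^e}(B)=\Gpd_H(\rtk).\]
For a left $L$-Galois object $B$, one has $\Gpd_{B^e}(B)=\Gpd_L(\lk)$.
\end{lem}

\begin{proof}
We have
\[\beta\big(\tau(h)(a\otimes b)\big)=\beta(ah^{[1]}\otimes h^{[2]}b)=ab_0\otimes hb_1.\]
So $\beta$ identifies the left $H$-module $R$ with the free module $B\otimes H$. It also identifies $R\to \rtk\otimes_HR$ with the multiplication $a\otimes b\mapsto ab$, which is right $R$-linear.

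The coaction on the second factor makes $R$ a right $H$-comodule algebra, and $\tau$ is colinear by \eqref{eq:tau1}. Hence $R$ is a right Hopf module, and so a free right $H$-module. Now Lemma \ref{lem:G}(3) gives the displayed equality. The last assertion is its mirror version, since $B^{op}$ is a right $L^{op,cop}$-Galois object.
\end{proof}

\begin{thm}\label{thm:Ggl}
For every Hopf algebra $H$,
\begin{align*}
{\rm l.Ggldim}(H)&={\rm l.spli}(H)=\Gpd_H(\lk)=\Gpd_{H^e}(H)\\
&=\Gpd_H(\rtk)={\rm r.spli}(H)={\rm r.Ggldim}(H).
\end{align*}
The common value $\Ggl(H)$ is finite if and only if $k$ embeds in a left or right module $\Lambda$ of finite projective dimension, and then it equals $\pd_H(\Lambda)$. It is zero if and only if $H$ is finite dimensional.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:Galois} to the biGalois object $B=H$. Together with Proposition \ref{prop:one-side} and its mirror version, this shows that the five middle terms have a common value $n$. By \eqref{eq:chain} and symmetry, the outer equalities follow once we show ${\rm l.silp}(H)\leq n$ for finite $n$.

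Embed $\rtk$ in a \emph{right} module $W$ of projective dimension at most $n$, and let $P$ be a projective left module. With the action of Lemma \ref{lem:tensor}(3), restriction is an $H$-linear surjection $\Hom_k(W,P)\to P$. It splits, so $\id_H(P)\leq n$ by that lemma.

The finiteness criterion and the inequality $\Ggl(H)\leq\pd_H(\Lambda)$ come from Proposition \ref{prop:one-side}. Conversely, $\pd_H(\Lambda)=\Gpd_H(\Lambda)\leq\Ggl(H)$.

If $\Ggl(H)=0$, then $k$ embeds in a free module. So $H$ contains a nonzero integral, and it is finite dimensional by \cite{Sw}. The converse holds because finite dimensional Hopf algebras are Frobenius.
\end{proof}

\section{Locally flat Hopf algebras}
\noindent
In this section we produce the Hopf subalgebras needed for an induction on dimension. Let $K$ be a Hopf subalgebra of $H$, that is, a subbialgebra with $S(K)\subseteq K$. The category $\M^H_K$ consists of the right $K$-modules $N$ with a right $H$-coaction satisfying
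\[(vx)_0\otimes(vx)_1=v_0x_1\otimes v_1x_2\qquad(v\in N,\ x\in K).\]
Its mirror version is denoted by ${^H_K}\M$. Every object of $\M^H_K$ is the directed union of subobjects which are finitely generated over $K$, namely the $VK$ with $V$ a finite dimensional subcomodule. If $K\subseteq K'\subseteq K''$ are Hopf subalgebras of $H$, then $K''$ and $K''/K'$ belong to both categories.

We call $K$ \emph{admissible} in $H$ if all objects of $\M^H_K$ and of ${^H_K}\M$ are flat $K$-modules. We call $H$ \emph{locally flat} if each countable subset of $H$ lies in a countable dimensional admissible Hopf subalgebra.

An admissible Hopf subalgebra is admissible in every intermediate Hopf subalgebra. Directed unions of admissible Hopf subalgebras are admissible, because a module which is flat over each member of a directed family of subalgebras is flat over their union.

\begin{lem}\label{lem:matrix}
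Suppose that $K$ is a pure left $K$-submodule of $H$, and let $N\in\M^H_K$ be finitely generated over $K$. Then $N\cong K^m/rK^p$ for an $m\times p$ matrix $r$ over $K$ such that $ryr=r$ for some $p\times m$ matrix $y$ over $H$.
\end{lem}

\begin{proof}
Write $N=K^m/J$. The coaction $v\otimes h\mapsto v_0\otimes h_1\otimes v_1h_2$ makes $N\otimes_KH=H^m/JH$ a right Hopf module over $H$. It is therefore free, and $JH$ is a direct summand of $H^m$. In particular, $JH$ is generated by finitely many elements of $J$. Let these be the columns of $r$. A projection of $H^m$ onto $rH^p$ has the form $ry$, and then $ryr=r$.

By purity, the map $K^m/rK^p\to H^m/rH^p$ is injective. It kills $J/rK^p$, so $J=rK^p$.
\end{proof}

Part (1) below extends, for Hopf subalgebras, Bichon's theorem on bimodule direct summands \cite{Bi1}. Part (2) is essentially due to Masuoka and Wigner \cite{MW}. Recall that $K$ is a pure sub-bimodule of $H$ if every finite system of equations $\sum_l a_{il}\,y_{j(i,l)}\,b_{il}=c_i$, with $a_{il},b_{il},c_i\in K$, which is solvable in $H$ is solvable in $K$.

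\begin{prop}\label{prop:adm}
A Hopf subalgebra $K$ is admissible in $H$ under either of the following conditions:
\begin{enumerate}
\item $K$ is a pure $K$-sub-bimodule of $H$.
\item The antipode of $K$ is bijective, and $H$ is flat over $K$ on each side.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions are symmetric, so it suffices to treat $N\in\M^H_K$.

(1) We may assume that $N$ is finitely generated over $K$. Since $K$ is in particular a pure left submodule, Lemma \ref{lem:matrix} applies. The equation $ryr=r$ is solvable over $H$, hence over $K$. For a solution $y$ over $K$, the idempotent $ry$ has image $rK^p$. Thus $N$ is projective.

(2) Let $M$ be a left $K$-module. The diagonal module $M\otimes K$ is free: the map $x\otimes u\mapsto x_1u\otimes x_2$ from the free module $K\otimes M$ has inverse $u\otimes x\mapsto x_2\otimes S^{-1}(x_1)u$. As ${_K}H$ is a direct limit of free modules, $M\otimes H$ is flat. So $-\otimes H$ takes short exact sequences to pure exact sequences, and $M\mapsto N\otimes_K(M\otimes H)$ is exact. There is a natural isomorphism
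\[N\otimes_K(M\otimes H)\longrightarrow(N\otimes_KM)\otimes H,\qquad v\otimes(u\otimes h)\mapsto(v_0\otimes u)\otimes v_1h,\]
with inverse $(v\otimes u)\otimes h\mapsto v_0\otimes(u\otimes S(v_1)h)$. Hence $N\otimes_K-$ is exact.
\end{proof}

The next lemma is of a known type; see \cite{MW,Sk}. We include a proof which uses no hypothesis on the antipode.

\begin{lem}\label{lem:progen}
If $K$ is admissible in $H$, then every nonzero object of $\M^H_K$ or ${^H_K}\M$ is a projective generator as a $K$-module.
\end{lem}

\begin{proof}
Let $0\neq N\in\M^H_K$. Since $H/K$ is a flat left $K$-module, Lemma \ref{lem:matrix} applies. So the finitely generated objects of $\M^H_K$ are finitely presented and flat, hence projective. Now $N$ is the union of a continuous chain of subobjects, starting at $0$, with finitely generated successive quotients. Therefore $N$ is projective.

Let $J\neq0$ be the trace ideal of $N$ in $K$. Given $\varphi\in\Hom_K(N,K)$, define $\psi:N\to K\otimes H$ by
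\[\psi(v)=\Delta(\varphi(v_0))\,(1\otimes S(v_1)).\]
Then $\psi(vx)=\psi(v)(x\otimes1)$ for $x\in K$, so $\psi(N)\subseteq J\otimes H$. Since $\Delta(\varphi(v))=\psi(v_0)(1\otimes v_1)$, we get $\Delta(J)\subseteq J\otimes K$. The identity $t=\varepsilon(t_1)t_2$ now shows that $\varepsilon(J)\neq0$. For $t\in J$ we also have $\varepsilon(t)1=t_1S(t_2)\in J$. Thus $J=K$, and $N$ is a generator. The other case is the mirror version.
\end{proof}

\begin{thm}\label{thm:lf}
A Hopf algebra $H$ over $k$ is locally flat in each of the following cases:
\begin{enumerate}
\item $H\cong H'\otimes_{k'}k$ for a Hopf algebra $H'$ over a countable subfield $k'$ of $k$.
\item $H$ is countable dimensional.
\item $H$ is commutative, cocommutative, pointed or cosemisimple.
\item The antipode is bijective and the coradical is countable dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A countable subset of $H$ lies in the $k$-span of a countable Hopf subalgebra $K'_0$ of $H'$. Suppose that a countable Hopf subalgebra $K'_i$ has been chosen. There are only countably many finite systems of bimodule equations with coefficients in $K'_i$. Choose a solution of each system which is solvable in $H'$, and let $K'_{i+1}$ be a countable Hopf subalgebra containing $K'_i$ and these solutions. Then $K'=\bigcup_iK'_i$ is a pure $K'$-sub-bimodule of $H'$.

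Pure exact sequences are the direct limits of split exact sequences, so they are preserved by extension of scalars. Hence $K'\otimes_{k'}k$ is a pure sub-bimodule of $H$, and Proposition \ref{prop:adm}(1) applies.

(2) By the fundamental theorem, $H$ is admissible in itself.

(3), (4) In these cases $S$ is bijective. A countable subset lies in a countable dimensional subcoalgebra $C$, which in case (4) we take to contain the coradical. The subalgebra $K$ generated by all $S^i(C)$, $i\in\mathbb{Z}$, is a countable dimensional Hopf subalgebra with bijective antipode. Moreover $H$ is flat over $K$. This is proved in \cite{T2} for commutative and cocommutative $H$, in \cite{R2} for pointed $H$, in \cite[Theorem 2.1]{Ch} for cosemisimple $H$, and in \cite[Corollary 2.3]{R1} when $K$ contains the coradical. The antipode exchanges the two sides, so Proposition \ref{prop:adm}(2) applies.
\end{proof}

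\section{Self-injective dimension of Hopf algebras}
\noindent
We prove Theorem \ref{thm-2}(i) by induction on the dimension of $H$. The countable case uses Mittag-Leffler conditions, as in \cite{E1,Ba}. The first lemma is a linear form of an observation of Gray \cite{Gr}.

A tower is an inverse system $(T_m)_{m\geq0}$. It is pro-zero if for each $m$ the map $T_l\to T_m$ vanishes for some $l\geq m$. A map of towers is a pro-isomorphism if its kernel and cokernel are pro-zero. Such a map induces isomorphisms on $\varprojlim$ and $\varprojlim^1$.

\begin{lem}\label{lem:tower}
Let $T$ be a tower of countable dimensional vector spaces. If $\varprojlim^1T$ is countable dimensional, then $T$ satisfies the Mittag-Leffler condition. If $\varprojlim T$ is countable dimensional as well, then the map from the constant tower $\varprojlim T$ to $T$ is a pro-isomorphism.
\end{lem}

\begin{proof}
Consider a tower of surjections, infinitely many of which are not injective. Its limit is a product of infinitely many nonzero spaces, and so has uncountable dimension.

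Fix $m$, and let $V_l$ be the image of $T_l\to T_m$ for $l\geq m$. Then $\varprojlim^1T$ maps onto $\varprojlim^1V_l$, which is the cokernel of $T_m\to\varprojlim T_m/V_l$. So $\varprojlim T_m/V_l$ is countable dimensional. By the first paragraph the $V_l$ stabilize.

The stable images $T'_m\subseteq T_m$ form a tower of surjections with limit $\varprojlim T$, and $T/T'$ is pro-zero. If this limit is countable dimensional, almost all maps $T'_{m+1}\to T'_m$ are bijective. This proves the second assertion.
\end{proof}

\begin{lem}\label{lem:Ext}
Let $A$ be a countable dimensional algebra and $M$ a countable dimensional $A$-module. Let $A^*$ be the right module $\Hom_k({_A}A,k)$.
\begin{enumerate}
\item If $\Ext^i_A(M,A)=0$ for all $i>n$, then $\Ext^i_A(M,P)=0=\Tor_i^A(A^*,M)$ for all $i>n$ and all projective $P$.
\item If every $\Ext^i_A(M,A)$ is countable dimensional, then the natural map $\Ext^i_A(M,A)\otimes_AN\to\Ext^i_A(M,N)$ is bijective for all $i$ and all flat $N$.
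\end{enumerate}
\end{lem}

\begin{proof}
Choose a free resolution of $M$ with countable bases. It is the union of an increasing sequence of subcomplexes $\mathbf{F}_m$, each spanned by finitely many basis elements. Put $T^i_m={\rm H}^i(\Hom_A(\mathbf{F}_m,A))$, a countable dimensional right $A$-module. For flat $N$ we have ${\rm H}^i(\Hom_A(\mathbf{F}_m,N))=T^i_m\otimes_AN$. So \cite[Theorem 3.5.8]{W} gives exact sequences
\begin{equation}\label{eq:Milnor}
0\to{\varprojlim}^1(T^{i-1}_m\otimes_AN)\to\Ext^i_A(M,N)\to\varprojlim(T^i_m\otimes_AN)\to0.
\end{equation}

(1) Take $N=A$ in \eqref{eq:Milnor}. By Lemma \ref{lem:tower}, the tower $T^i$ is Mittag-Leffler for $i\geq n$ and pro-zero for $i>n$. Both properties survive tensoring with $P$, so $\Ext^i_A(M,P)=0$ for $i>n$. The complex $A^*\otimes_A\mathbf{F}_m$ is the $k$-dual of $\Hom_A(\mathbf{F}_m,A)$. Hence $\Tor^A_i(A^*,M)=\varinjlim(T^i_m)^*=0$ for $i>n$.

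(2) Here Lemma \ref{lem:tower} shows that the $A$-linear map from the constant tower $\Ext^i_A(M,A)$ to $T^i$ is a pro-isomorphism for every $i$. It remains one after tensoring with $N$, and we apply \eqref{eq:Milnor} again.
\end{proof}

\begin{lem}\label{lem:small}
Let $A$ be a countable dimensional algebra and $M$ a module with $\fd_A(M)\leq n$. Every countable subset of $M$ lies in a countable dimensional submodule $M'$ with $\fd_A(M')\leq n$. Such a submodule has $\pd_A(M')\leq n+1$.
\end{lem}

\begin{proof}
Let $M_0$ be the submodule generated by the subset. Suppose that a countable dimensional submodule $M_i$ has been chosen. Then $\Omega^n_A(M_i)$ is countably presented, so it is the direct limit of a sequence of finitely presented modules $C_{ij}$. Since $\Omega^n_A(M)$ is flat, each map $C_{ij}\to\Omega^n_A(M)$ factors through a finitely generated free module. Choose a countable dimensional $M_{i+1}\supseteq M_i$ such that $\Omega^n_A(M_{i+1})$ contains the images of all these free modules.

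Put $M'=\bigcup_iM_i$. A map from a finitely presented module to $\Omega^n_A(M')$ factors through some $C_{ij}$, and hence through a finitely generated free module. So $\Omega^n_A(M')$ is flat. Being countably presented, it has projective dimension at most one.
\end{proof}

\begin{prop}\label{prop:countable}
If $H$ is a countable dimensional Hopf algebra, then $\Ggl(H)={\rm l.id}(H)$.
\end{prop}

\begin{proof}
By \eqref{eq:chain} we may assume that $n={\rm l.id}(H)$ is finite. Lemma \ref{lem:Ext}(1), applied to all cyclic modules, shows that the right module $H^*$ has flat dimension at most $n$. The counit spans a copy of $\rtk$ in $H^*$. By Lemma \ref{lem:small}, this copy lies in a submodule of finite projective dimension. So $\Ggl(H)=\Gpd_H(\lk)$ is finite by Theorem \ref{thm:Ggl}. Lemma \ref{lem:Ext}(1) also gives $\Ext^i_H(\lk,P)=0$ for $i>n$ and $P$ projective. Hence $\Gpd_H(\lk)\leq n$ by Lemma \ref{lem:G}(1).
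\end{proof}

The next lemma handles regular cardinals. It follows the stationary set method of Eklof and Fuchs \cite{EF}, in which the coefficient module is a large direct sum. Here the coefficient module is $H$ alone, and complements of Hopf subalgebras take the place of the unused summands.

\begin{lem}\label{lem:regular}
Let $\kappa=\dim_kH$ be regular and uncountable. Suppose that $H$ is the union of a continuous chain $(K_\alpha)_{\alpha<\kappa}$ of admissible Hopf subalgebras of dimension less than $\kappa$. Let $Q$ be an $H$-module which is the union of a continuous chain $(\Omega_\alpha)_{\alpha<\kappa}$ of subspaces of dimension less than $\kappa$. Assume that each $\Omega_\alpha$ is a projective $K_\alpha$-submodule, and that $H\otimes_{K_\alpha}\Omega_\alpha\to Q$ is injective. If $\Ext^1_H(Q,H)=0$, then $Q$ is projective.
\end{lem}

\begin{proof}
The modules $Q_\alpha=H\Omega_\alpha\cong H\otimes_{K_\alpha}\Omega_\alpha$ are projective and form a continuous chain with union $Q$. Put
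\[E=\{\alpha<\kappa\mid Q_\alpha\text{ is not a direct summand of }Q_\beta\text{ for some }\beta>\alpha\}.\]
If $\beta$ has this property, then so does every larger ordinal below $\kappa$. If a closed unbounded set misses $E$, then $Q$ is the union of a continuous chain of projective modules, each a direct summand of the next, and so $Q$ is projective. We assume that $E$ is stationary and construct a nonsplit extension of $Q$ by $H$.

\emph{Step 1.} By Lemma \ref{lem:progen}, we may write $H=K_\beta\oplus U_\beta$ as left $K_\beta$-modules. Suppose that $\alpha<\beta$ and that $Q_\alpha$ is not a direct summand of $Q_\beta$. We claim that some $K_\beta$-linear map $u:K_\beta\Omega_\alpha\to U_\beta$ does not extend to a $K_\beta$-linear map $\Omega_\beta\to U_\beta$.

The $K_\beta$-module $D=K_\beta\Omega_\alpha\cong K_\beta\otimes_{K_\alpha}\Omega_\alpha$ is projective. The inclusion $D\subseteq\Omega_\beta$ does not split, because $H\otimes_{K_\beta}-$ turns it into $Q_\alpha\subseteq Q_\beta$. So $\Ext^1_{K_\beta}(C,D)\neq0$, where $C=\Omega_\beta/D$.

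By Lemma \ref{lem:progen}, we have $U_\beta\cong\bigoplus_{\beta\leq\gamma<\kappa}K_{\gamma+1}/K_\gamma$, and each nonzero summand is a generator. There are $\kappa$ nonzero summands, as $\kappa$ is regular and no $K_\gamma$ equals $H$. For each of them, $K_\beta$ is a direct summand of $(K_{\gamma+1}/K_\gamma)^m$ for some finite $m$. One value of $m$ occurs $\kappa$ times. For this $m$, the free module $K_\beta^{(\kappa)}$ is a direct summand of $U_\beta^m$, and hence so is $D$. Therefore $\Ext^1_{K_\beta}(C,U_\beta)\neq0$. Since $\Omega_\beta$ is projective, this proves the claim.

\emph{Step 2.} We construct a strictly increasing continuous sequence $(\alpha_i)_{i<\kappa}$ in $\kappa$ and a continuous chain of extensions
\[0\longrightarrow H\longrightarrow Y_i\longrightarrow Q_{\alpha_i}\longrightarrow0.\]
The transition maps are the identity on $H$ and induce the inclusions of the $Q_{\alpha_i}$. Start with $\alpha_0=0$ and $Y_0=H\oplus Q_0$, and take unions at limit ordinals.

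Given $Y_i$, choose an $H$-linear section $\sigma_i:Q_{\alpha_i}\to Y_i$, which exists by projectivity. For $j<i$, the difference $\sigma_i-\sigma_j$ maps $Q_{\alpha_j}$ into $H$. By regularity, we can choose $\beta=\alpha_{i+1}>\alpha_i$ such that
\begin{equation}\label{eq:bound}
(\sigma_i-\sigma_j)(\Omega_{\alpha_j})\subseteq K_\beta\qquad\text{for all }j<i.
\end{equation}
If $\alpha_i\in E$, we also require that $Q_{\alpha_i}$ is not a direct summand of $Q_\beta$. In that case, take $u_i:K_\beta\Omega_{\alpha_i}\to U_\beta$ from Step 1, and let $f_i:Q_{\alpha_i}\cong H\otimes_{K_\beta}K_\beta\Omega_{\alpha_i}\to H$ be its $H$-linear extension. If $\alpha_i\notin E$, put $f_i=0$. Set $Y_{i+1}=H\oplus Q_\beta$, and embed $Y_i$ in it by
\[h+\sigma_i(q)\longmapsto(h+f_i(q),q).\]

\emph{Step 3.} The union $Y$ of the $Y_i$ is an extension of $Q$ by $H$. Suppose that $\rho:Y\to H$ is an $H$-linear retraction. Consider the limit ordinals $i<\kappa$ such that
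\[\alpha_i=i\quad\text{and}\quad\rho\sigma_j(\Omega_{\alpha_j})\subseteq K_i\ \text{ for all }j<i.\]
They form a closed unbounded set, so one of them lies in $E$. Fix such an $i$ and put $\beta=\alpha_{i+1}$. Each $q\in\Omega_i$ belongs to some $\Omega_{\alpha_j}$ with $j<i$. By \eqref{eq:bound},
\[\rho\sigma_i(q)=\rho\sigma_j(q)+(\sigma_i-\sigma_j)(q)\in K_\beta.\]
Computing in $Y_{i+1}$ gives $\rho\sigma_i(q)=u_i(q)+\rho(0,q)$. Let $\pi:H\to U_\beta$ be the projection with kernel $K_\beta$. Then $u_i(q)=-\pi\rho(0,q)$ for all $q\in\Omega_i$. The right-hand side is defined and $K_\beta$-linear on all of $\Omega_\beta$, so it extends $u_i$. This contradicts the choice of $u_i$. Hence the extension does not split, contrary to $\Ext^1_H(Q,H)=0$.
\end{proof}

\begin{thm}\label{thm:id}
If $H$ is a locally flat Hopf algebra, then
\[{\rm l.id}(H)={\rm l.silp}(H)=\Ggl(H)={\rm r.silp}(H)={\rm r.id}(H).\]
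\end{thm}

\begin{proof}
Local flatness is a symmetric condition. By \eqref{eq:chain}, it suffices to show that ${\rm l.id}(H)\leq n<\infty$ implies $\Ggl(H)\leq n$. We use induction on $\kappa=\dim_kH$. By Proposition \ref{prop:countable}, we may assume that $\kappa$ is uncountable.

\emph{Step 1: subalgebras.} Let $(e_\xi)_{\xi<\kappa}$ be a basis of $H$. For the finite subsets $F\subseteq\kappa$, choose countable dimensional admissible Hopf subalgebras $K_F$ by recursion on $|F|$, so that $K_F$ contains $e_\xi$ for $\xi\in F$ and contains $K_{F'}$ for $F'\subsetneq F$. For any $X\subseteq\kappa$, let $K_X$ be the union of the $K_F$ with $F\subseteq X$ finite. Then $K_X$ is admissible, its dimension is at most $|X|+\aleph_0$, and $K_\kappa=H$. Each $K_X$ is locally flat, since a countable subset of it lies in $K_Z$ for some countable $Z\subseteq X$.

As $H$ is a flat right $K_X$-module, injective left $H$-modules are injective over $K_X$. By Lemma \ref{lem:progen}, $K_X$ is a direct summand of the left $K_X$-module $H$. Hence ${\rm l.id}(K_X)\leq n$, and the induction hypothesis gives
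\begin{equation}\label{eq:small}
\Ggl(K_X)\leq n\qquad\text{whenever }|X|<\kappa.
\end{equation}
For countably infinite $X$ the algebra $K_X$ is infinite dimensional. So $n\geq1$ by Theorem \ref{thm:Ggl}.

\emph{Step 2: submodules.} Embed $\lk$ in an injective $H$-module $I$. By \eqref{eq:small} and \eqref{eq:chain}, $\pd_{K_F}(I)\leq n$ for all finite $F$. Using Lemma \ref{lem:small}, choose recursively countable dimensional $K_F$-submodules $\Lambda_F\subseteq I$ with $\fd_{K_F}(\Lambda_F)\leq n$, so that $\Lambda_F$ contains $k$ and all $\Lambda_{F'}$ with $F'\subsetneq F$. For $X\subseteq\kappa$, put
\[\Lambda_X=\bigcup_{F\subseteq X\text{ finite}}\Lambda_F,\qquad\Omega_X=\Omega^n_{K_X}(\Lambda_X),\qquad Q=\Omega_\kappa.\]
The $H$-module $\Lambda_\kappa$ contains $\lk$, and $Q$ is its $n$-th syzygy. By Theorem \ref{thm:Ggl}, it is enough to prove that $Q$ is projective.

The $K_X$-module $\Omega_X=\varinjlim_FK_X\otimes_{K_F}\Omega_F$ is flat. If $|X|<\kappa$, then $\pd_{K_X}(\Lambda_X)\leq n$ by \eqref{eq:small} and Lemma \ref{lem:G}(4), so $\Omega_X$ is projective. Since $n\geq1$ and $H$ is flat over $K_X$, the map
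\[H\otimes_{K_X}\Omega_X\longrightarrow H\otimes K_X^{\otimes(n-1)}\otimes\Lambda_X\subseteq H^{\otimes n}\otimes\Lambda_\kappa\]
is injective. Thus, for $|X|<\kappa$, the submodule $Q_X=H\Omega_X\cong H\otimes_{K_X}\Omega_X$ of $Q$ is projective, with at most $|X|+\aleph_0$ generators. All these constructions preserve directed unions of the sets $X$.

\emph{Step 3: projectivity of $Q$.} Suppose that $\kappa$ is regular. We have $\Ext^1_H(Q,H)=\Ext^{n+1}_H(\Lambda_\kappa,H)=0$. Letting $X$ run through the ordinals $\alpha<\kappa$, we conclude by Lemma \ref{lem:regular}.

Suppose that $\kappa$ is singular. The least number of generators of $M=Q\oplus H^{(\kappa)}$ is $\kappa$. For regular uncountable $\lambda<\kappa$, let $\mathcal{S}$ consist of $0$ and the modules $Q_X\oplus H^{(X)}$ with $|X|<\lambda$. Because of the second summand, a chain of such modules comes from a chain of sets $X$. So $\mathcal{S}$ is closed under unions of well-ordered chains of length less than $\lambda$. Each element of $M$ lies in $Q_F\oplus H^{(F)}$ for some finite $F$, which gives the remaining condition of Theorem \ref{thm:Shelah}. Hence $M$ is projective, and so is $Q$.
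\end{proof}

Combining this with Theorem \ref{thm:Ggl} gives the following.

\begin{cor}
Let $H$ be a locally flat Hopf algebra.
\begin{enumerate}
\item ${\rm l.silp}(H)={\rm l.spli}(H)={\rm r.spli}(H)={\rm r.silp}(H)$.
\item $H$ is self-injective on one side if and only if it is finite dimensional.
\item If the global dimension of $H$ is finite, it equals ${\rm l.id}(H)$.
\end{enumerate}
Moreover, for every group $G$ and every field $k$, the self-injective dimension of $kG$ is the Gorenstein cohomological dimension $\Gpd_{kG}(k)$ of $G$.
\end{cor}

\section{Invariants under monoidal Morita-Takeuchi equivalences}
\noindent
This section is devoted to Theorem \ref{thm-3}. Its first two parts follow quickly from the results above.

\begin{thm}\label{thm:monoidal}
Let $H$ and $L$ be Hopf algebras and $B$ an $L$-$H$-biGalois object. Then
\[\Ggl(H)=\Gpd_{B^e}(B)=\Ggl(L).\]
If $H$ and $L$ are locally flat, this number is the left and the right self-injective dimension of both. This is the case if $k$ is countable. It is also the case if $H$ is countable dimensional, and then $B$ and $L$ are countable dimensional too.
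\end{thm}

\begin{proof}
The equalities follow from Lemma \ref{lem:Galois} and Theorem \ref{thm:Ggl}. In view of Theorems \ref{thm:lf} and \ref{thm:id}, only the statement on dimensions remains. Applying $\beta$ shows that $b_0(b_1)^{[1]}\otimes(b_1)^{[2]}=1\otimes b$ for $b\in B$. So $B$ is spanned by the second tensor factors of the elements $\tau(h)$, with $h$ in a basis of $H$. If $H$ is countable dimensional, then so is $B$, and so is $L$ because $L\otimes B\cong B\otimes B$.
\end{proof}

A Hopf algebra $H$ is \emph{left AS Gorenstein of dimension $d$} if ${\rm l.id}(H)=d<\infty$, the space $\Ext^d_H(\lk,H)$ is one dimensional, and $\Ext^i_H(\lk,H)=0$ for $i\neq d$. The right-hand notion is the mirror version. A module is of type ${\rm FP}_\infty$ if it has a resolution by finitely generated projective modules. In \cite[Theorem 4.10]{Zh} the trivial module is assumed to be of this type. For countable dimensional AS Gorenstein Hopf algebras, this is automatic.

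\begin{prop}\label{prop:FP}
Let $H$ be a countable dimensional Hopf algebra with ${\rm l.id}(H)<\infty$. If every $\Ext^i_H(\lk,H)$ is countable dimensional, then $\lk$ is of type ${\rm FP}_\infty$.
\end{prop}

\begin{proof}
By \cite{Br}, it suffices to show that
\[c^i:\varinjlim\Ext^i_H(\lk,M_j)\longrightarrow\Ext^i_H(\lk,\varinjlim M_j)\]
is bijective for all $i$ and all direct systems $(M_j)$. For systems of flat modules this follows from Lemma \ref{lem:Ext}(2). It extends to systems of bounded flat dimension by induction on the bound, using the functorial syzygy $\Omega^1_H$ and the five lemma.

By Proposition \ref{prop:countable} and Theorem \ref{thm:Ggl}, there is an exact sequence $0\to\lk\to\Lambda\to\Gamma\to0$ with $\pd_H(\Lambda)<\infty$. For an arbitrary system, consider
\[0\longrightarrow M_j\longrightarrow\Lambda\otimes M_j\longrightarrow\Gamma\otimes M_j\longrightarrow0.\]
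The middle terms have bounded projective dimension, so all $c^i$ are bijective for them. Suppose that $c^{i-1}$ is bijective for every system, which is trivial for $i=0$. The long exact sequences and the four lemma show that $c^i$ is injective for every system, including $(\Gamma\otimes M_j)$. The five lemma then shows that $c^i$ is bijective.
\end{proof}

The next lemma is a version of the bimodule criterion in \cite[Theorem 4.9]{Zh}; see also the proof of \cite[Proposition 3.5]{RZ}.

\begin{lem}\label{lem:AS}
Let $H$ be a countable dimensional Hopf algebra with bijective antipode, and let $B$ be a right $H$-Galois object. The following are equivalent:
\begin{enumerate}
\item $H$ is right AS Gorenstein of dimension $d$.
\item $\Gpd_{B^e}(B)=d$, and the $B$-bimodule $\Ext^i_{B^e}(B,B^e)$ is zero for $i\neq d$ and invertible for $i=d$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:Galois} and Theorems \ref{thm:Ggl} and \ref{thm:id}, ${\rm r.id}(H)=\Gpd_{B^e}(B)$. Let $R=B^{op}\otimes B$. Left $R$-modules are $B$-bimodules via $bxa=(a\otimes b)x$. Lemma \ref{lem:Galois} gives isomorphisms of left $R$-modules
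\[\Ext^i_{R^{op}}(B,R)\cong\Ext^i_{H^{op}}(\rtk,R).\]
As a vector space, the right-hand side has $E^i=\Ext^i_{H^{op}}(\rtk,H)$ as a direct summand. Invertible bimodules are finitely generated, and $B$ is countable dimensional by the proof of Theorem \ref{thm:monoidal}. So either condition forces all $E^i$ to be countable dimensional. By Lemma \ref{lem:Ext}(2), we then have
\[\Ext^i_{R^{op}}(B,R)\cong R\otimes_HE^i.\]
Since $R$ is free over $H$, this vanishes exactly when $E^i=0$. It remains to prove that, for a left $H$-module $E$, the bimodule $R\otimes_HE$ is invertible if and only if $\dim_kE=1$.

Consider first $\overline{R}=R\otimes_H\lk$. The right Hopf module $R$ has coinvariants $B\otimes1$. By the fundamental theorem, $\overline{R}$ is a free right $B$-module on the class of $1\otimes1$. By \eqref{eq:tau2}, the coaction $a\otimes b\mapsto a_0\otimes b\otimes S^{-1}(a_1)$ makes $R$ a right Hopf module over the Hopf algebra $H^{cop}$, with coinvariants $1\otimes B$. So $\overline{R}$ is also a free left $B$-module on the same element. Hence $\overline{R}$ is the regular bimodule twisted by an automorphism, and is invertible.

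For a left $B$-module $M$, let $B$ act on $M\otimes E$ by $b(v\otimes e)=b_0v\otimes b_1e$. The fundamental theorem gives an isomorphism of bimodules
\[R\otimes_HE\longrightarrow\overline{R}\otimes E,\qquad x\otimes e\mapsto\overline{x_0}\otimes x_1e,\]
where $B$ acts on the right through $\overline{R}$. This bimodule is free of rank $\dim_kE$ on the right, so it can be invertible only if $E$ is finite dimensional. Moreover,
\[(R\otimes_HE)\otimes_BM\cong(\overline{R}\otimes_BM)\otimes E.\]
Thus $R\otimes_HE$ is invertible exactly when $-\otimes E$ is an autoequivalence of the category of left $B$-modules. For finite dimensional $E$, this functor has the right adjoint $-\otimes E^*$. The unit and counit are obtained by tensoring with the coevaluation $k\to E\otimes E^*$ and the evaluation $E^*\otimes E\to k$. They are isomorphisms if and only if $\dim_kE=1$.
\end{proof}

We conclude with part (3) of Theorem \ref{thm-3}. Wu and Zhu \cite[Section 4]{WZ} proved that a left AS Gorenstein Hopf algebra of dimension $d$ has a bijective antipode if $\lk$ has a projective resolution which is finitely generated in degrees at most $d$. We use this only to avoid assuming bijectivity in the following statement.

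\begin{thm}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Hopf algebras, with $H$ countable dimensional. If $H$ is left or right AS Gorenstein of dimension $d$, then $H$ and $L$ are both left and right AS Gorenstein of dimension $d$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:FP} and the result just quoted, or by their mirror versions, the antipode of $H$ is bijective. The antipode of a Hopf algebra is bijective exactly when all finite dimensional comodules have both left and right duals \cite[Theorem 5.4.1]{EGNO}. These comodules are the objects of finite length, so the antipode of $L$ is bijective too. By Theorem \ref{thm:monoidal}, $L$ is countable dimensional.

Condition (2) of Lemma \ref{lem:AS} is unchanged when $B$ is replaced by $B^{op}$. So for a left Galois object it characterizes the left AS Gorenstein property. Applying this to the biGalois objects $H$ and $L$ shows that, for each of the two Hopf algebras, the left and right properties are equivalent. Applying it to an $L$-$H$-biGalois object shows that $H$ is right AS Gorenstein of dimension $d$ if and only if $L$ is left AS Gorenstein of dimension $d$.
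\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Ballas, On certain homological finiteness conditions, Comm. Algebra {\bf 41} (2013).

\bibitem{Bi1} J. Bichon, Faithful flatness of Hopf algebras over coideal subalgebras with a bimodule conditional expectation, arXiv:2301.05480.

\bibitem{Bi2} J. Bichon, Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case, arXiv:2602.12731.

\bibitem{Br} K.S. Brown, Homological criteria for finiteness, Comment. Math. Helv. {\bf 50} (1975), 129--135.

\bibitem{CD} X. Chen and H. Ding, Rings with unequal silp-spli, arXiv:2611.17132.

\bibitem{CR} X.-W. Chen and W. Ren, Frobenius functors and Gorenstein homological properties, J. Algebra {\bf 610} (2022), 18--37.

\bibitem{Ch} A. Chirvasitu, Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras, Algebra Number Theory {\bf 8} (2014), 1179--1199.

\bibitem{CFH} L.W. Christensen, A. Frankild and H. Holm, On Gorenstein projective, injective and flat dimensions---a functorial description with applications, J. Algebra {\bf 302} (2006), 231--279.

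\bibitem{DZ} G. Dai and X. Zhang, Mittag-Leffler conditions, Gorenstein modules and homological invariants, arXiv:2608.13898.

\bibitem{DE} G. Dalezios and I. Emmanouil, Homological dimension based on a class of Gorenstein flat modules, arXiv:2208.05692.

\bibitem{EF} P.C. Eklof and L. Fuchs, Baer modules over valuation domains, Ann. Mat. Pura Appl. {\bf 150} (1988), 363--373.

\bibitem{E1} I. Emmanouil, On certain cohomological invariants of groups, Adv. Math. {\bf 225} (2010), 3446--3462.

\bibitem{E2} I. Emmanouil, On the finiteness of Gorenstein homological dimensions, J. Algebra {\bf 372} (2012), 376--396.

\bibitem{ET} I. Emmanouil and O. Talelli, Gorenstein dimension and group cohomology with group ring coefficients, J. London Math. Soc. {\bf 97} (2018), 306--324.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor Categories, Mathematical Surveys and Monographs, vol. 205, American Mathematical Society, 2015.

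\bibitem{GG} T.V. Gedrich and K.W. Gruenberg, Complete cohomological functors on groups, Topology Appl. {\bf 25} (1987), 203--223.

\bibitem{GT} R. G\"obel and J. Trlifaj, Approximations and Endomorphism Algebras of Modules, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Gr} B.I. Gray, Spaces of the same $n$-type, for all $n$, Topology {\bf 5} (1966), 241--243.

\bibitem{Hol} H. Holm, Gorenstein homological dimensions, J. Pure Appl. Algebra {\bf 189} (2004), 167--193.

\bibitem{J} C.U. Jensen, On the vanishing of $\varprojlim^{(i)}$, J. Algebra {\bf 15} (1970), 151--166.

\bibitem{La} D. Lazard, Autour de la platitude, Bull. Soc. Math. France {\bf 97} (1969), 81--128.

\bibitem{MW} A. Masuoka and D. Wigner, Faithful flatness of Hopf algebras, J. Algebra {\bf 170} (1994), 156--164.

\bibitem{M} S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS Reg. Conf. Ser. Math., vol. 82, American Mathematical Society, 1993.

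\bibitem{R1} D.E. Radford, Operators on Hopf algebras, Amer. J. Math. {\bf 99} (1977), 139--158.

\bibitem{R2} D.E. Radford, Pointed Hopf algebras are free over Hopf subalgebras, J. Algebra {\bf 45} (1977), 266--273.

\bibitem{RZ} W. Ren and R. Zhu, Gorenstein homological invariants and monoidal model categories of Hopf algebras, arXiv:2601.20249.

\bibitem{S1} P. Schauenburg, Hopf bi-Galois extensions, Comm. Algebra {\bf 24} (1996), 3797--3825.

\bibitem{S2} P. Schauenburg, Faithful flatness over Hopf subalgebras: counterexamples, in: Interactions between Ring Theory and Representations of Algebras, Lecture Notes in Pure and Appl. Math., vol. 210, Dekker, 2000, 331--344.

\bibitem{Sch} H.-J. Schneider, Representation theory of Hopf Galois extensions, Israel J. Math. {\bf 72} (1990), 196--231.

\bibitem{Sc} A. Sciandra, A noetherian Hopf algebra has bijective antipode, arXiv:2610.15473.

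\bibitem{Sh} S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, Israel J. Math. {\bf 21} (1975), 319--349.

\bibitem{Sk} S. Skryabin, On Takeuchi's correspondence, arXiv:2501.06045.

\bibitem{Sw} M.E. Sweedler, Integrals for Hopf algebras, Ann. of Math. {\bf 89} (1969), 323--335.

\bibitem{T1} M. Takeuchi, Free Hopf algebras generated by coalgebras, J. Math. Soc. Japan {\bf 23} (1971), 561--582.

\bibitem{T2} M. Takeuchi, A correspondence between Hopf ideals and sub-Hopf algebras, Manuscripta Math. {\bf 7} (1972), 251--270.

\bibitem{W} C.A. Weibel, An Introduction to Homological Algebra, Cambridge Univ. Press, Cambridge, 1994.

\bibitem{WZ} Q.-S. Wu and R. Zhu, The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras, arXiv:2611.30340.

\bibitem{ZD} X. Zhang and G. Dai, The silp--spli equality for group rings, arXiv:2610.34406.

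\bibitem{Zh} R. Zhu, Artin-Schelter Gorenstein property of Hopf Galois extensions, J. Pure Appl. Algebra {\bf 229} (2025), Paper No. 108123.

\end{thebibliography}
\end{document}
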